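# Two-loop diphoton and digluon vertices of neutral scalars in general renormalisable models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generic spectrum generators compute the diphoton and digluon rates of a neutral scalar at one loop and add QCD factors borrowed from colour-triplet loops. The remaining two-loop corrections have been computed only for individual models. We derive them in closed form for a general renormalisable model, in the limit of heavy loop particles and vanishing broken gauge couplings. The result covers CP-even and CP-odd vertices, arbitrary representations, masses, mixings and phases, and all quartic, cubic, Yukawa and unbroken gauge interactions. It needs only the integral that already appears in the two-loop effective potential. We test it against the renormalisation group, supersymmetry and known special cases, and apply it to three models of a diphoton resonance.

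## 1 Introduction

The diphoton excess at 750 GeV did not survive further LHC data [2]. The calculation it prompted, however, is needed for every neutral scalar $\Phi$ that couples to gauge bosons through heavy particles. Staub et al. [1] automated that calculation for arbitrary renormalisable models in SARAH, SPheno and FlexibleSUSY. Their amplitudes are complete at one loop and include higher-order QCD factors. They identified the other two-loop diagrams as an important uncertainty, which they could only estimate.

Parts of these corrections are known, many through the low-energy theorem [3]:

- Gluon exchange is known for fermions and scalars [4–6].
- Yukawa and scalar corrections are known in the standard model (SM) [7], the MSSM [8], the inert doublet model [9] and the aligned two-Higgs-doublet model [10].
- The closest general CP-even result is Martens' two-loop matching of gauge couplings [11]. It includes heavy vectors, but excludes heavy fermions and cubic terms in the potential.
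- The closest CP-odd result is the two-loop $\theta$ parameter for exchange of a colourless scalar [12].

Covariant methods for two-loop matching also exist [13], but to our knowledge no general formula for these vertices has been given. We derive one here. It plays the same role for the vertices as Martin's general effective potential [14] plays for scalar masses. The terms from gauge-boson exchange are not new and are included for completeness.

The paper is organised as follows:

- Sec. 2 explains why the missing terms matter.
- Sec. 3 defines the class of models.
- Sec. 4 states the result, derives it and checks it.
- Sec. 5 applies it to models discussed in Ref. [1].
- Sec. 6 summarises, and an appendix answers two practical questions.

## 2 Motivation

### 2.1 Large couplings and mass hierarchies

A large diphoton width requires large Yukawa couplings, large cubic couplings or many charged states. Each of these also enhances the two-loop amplitude, and none is captured by a QCD factor. In addition, a heavy gluino makes the running and pole masses of a coloured scalar very different. The one-loop amplitude is then ambiguous at order one (Sec. 4.8 of Ref. [1]).

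### 2.2 How does a general formula help?

1. It replaces a separate two-loop calculation for each model by a sum over couplings that a spectrum generator already stores.
2. It fixes the mass ambiguity.
3. Applied with unbroken $SU(2)_L\times U(1)_Y$, it also gives the loop-induced $WW$, $ZZ$ and $Z\gamma$ vertices of a singlet.

## 3 Supported models and conventions

We consider real scalars $R_i$ and Weyl fermions $\psi_P$ in a background of neutral scalars $\phi_r$:

$$
-\mathcal L\supset \tfrac12 m_i^2R_i^2+\tfrac16\lambda^{ijk}R_iR_jR_k+\tfrac1{24}\lambda^{ijkl}R_iR_jR_kR_l+\tfrac12\left[(M^{PQ}+Y^{PQk}R_k)\psi_P\psi_Q+\text{h.c.}\right]. \tag{1}
$$

All parameters are $\overline{\rm MS}$ and depend on $\phi$. We use the basis in which the squared masses are diagonal, and write $\partial_r=\partial/\partial\phi_r$ and $(Y^r)^{PQ}=Y^{PQr}$.

We make three assumptions.

1. The unbroken gauge group consists of simple factors and at most one $U(1)$. The couplings of broken generators are set to zero.
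2. Each field is either heavy or light. Heavy masses are arbitrary but large compared with $m_\Phi$. Light fields, including $\Phi$, are treated as massless. The light–light entries of $\lambda^{ijr}$ and $Y^r$ are neglected.
3. For the CP-odd vertex only: if a light fermion has a Yukawa coupling to a heavy field, then $\lambda^{ijr}$ and $Y^r$ have no light–heavy entries.

Let $G$ be the group factor of the external gauge bosons. Its coupling is $g$, its dimension is $d_G$, and its adjoint Casimir is $C_G$, with $C_G=0$ for photons. For each field we define

$$
c=\frac{C_2}{d_G}\quad(\text{or the squared charge}),\qquad \mathcal C=\sum_n g_n^2\,C_2^{(n)},
$$

where $n$ runs over all unbroken factors. We also write $\kappa=1/16\pi^2$ and $L_x=\ln(x/\mu^2)$.

Integrating out the heavy fields gives the Euclidean Lagrangian

$$
\mathcal L_E\supset \frac{1}{4g_{\rm eff}^2}F^2+\frac{\kappa}{4}\,\delta\phi_r\left(C_r\,F^2+i\,\tilde C_r\,F\tilde F\right). \tag{2}
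$$

The coefficients are one-particle irreducible. Those of $\Phi$ follow by contracting with the usual one-loop external-leg factors, and the width is

$$
\Gamma=\frac{d_G\,\alpha^2m_\Phi^3}{1024\pi^3}\left(C_\Phi^2+\tilde C_\Phi^2\right),\qquad \alpha=\frac{g_{\rm eff}^2}{4\pi}. \tag{3}
$$

## 4 Calculation of the effective vertices

### 4.1 Result

Let $J(x)=x(L_x-1)$, and let $I(x,y,z)$ be the renormalised two-loop vacuum integral of Ref. [14]. We define

$$
\begin{aligned}
&D(x;y,z)=\tfrac13\,x\,\partial_x^3I,\qquad I_{11}=\partial_x^2I,\qquad I_{12}=\partial_x\partial_yI,\\
&f_F(x,y,z)=(x+y-z)\,D(x;y,z)+\frac{J(z)-J(y)}{3x}+\frac34,\\
&f_S(x,y,z)=(x+y-z)\,D(z;x,y)+\frac{J(x)+J(y)}{3z}-\frac12,\\
&W^{PQk}=\sum_{P',Q'}Y^{PQk}\,Y^{P'Q'k}M^*_{PP'}M^*_{QQ'}.
\end{aligned}\tag{4}
$$

Below, an index used as an argument stands for the squared mass of that field. The functions $I_{11}$ and $I_{12}$ are evaluated at $(P,Q,k)$.

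**CP-even vertex.** Through two loops, $C_r=\partial_r\Delta$ with

$$
\Delta=-\frac16\sum_{i\ \rm heavy}c_iL_i\left[1+\kappa(2g^2C_G+9\mathcal C_i)\right]-\frac23\sum_{P\ \rm heavy}c_PL_P\left[1+\kappa(5g^2C_G-3\mathcal C_P)\right]+\kappa\Delta_2, \tag{5}
$$

$$
\boxed{\begin{aligned}
\Delta_2=&-\frac1{12}\lambda^{iijj}c_i\frac{J(j)}{m_i^2}-\frac14(\lambda^{ijk})^2c_i\,D(i;j,k)\\
&+|Y^{PQk}|^2\left[c_Pf_F(P,Q,k)+\tfrac12c_kf_S(P,Q,k)\right]\\
&+{\rm Re}\,W^{PQk}\Big[2c_P\big(D(P;Q,k)+I_{11}+I_{12}\big)+c_k\big(D(k;P,Q)-I_{12}\big)\Big].
\end{aligned}}\tag{6}
$$

All indices are summed, omitting terms in which every field is light. Terms with an explicit inverse light mass are dropped, and we use

$$
D(0;y,z)\equiv\dot B(y,z),\qquad f_F(0,y,z)\equiv\tfrac34-B_0(y,z), \tag{7}
$$

where

$$
B_0(y,z)=-\frac{J(y)-J(z)}{y-z},\qquad \dot B(y,z)=\int_0^1\frac{w(1-w)\,dw}{wy+(1-w)z}.
$$

All other massless limits are smooth.

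**CP-odd vertex.** Through two loops,

$$
\tilde C_r=-2\,{\rm Im}\sum_{P\ \rm heavy}c_P(M^{-1}Y^r)_{PP}+2\kappa\,\partial_r\theta_2+4\kappa\sum_{a\ \rm light}c_a\,{\rm Im}\,N^r_{aa}, \tag{8}
$$

$$
\boxed{\theta_2={\rm Im}\,W^{PQk}\left[c_P\,(I_{11}+I_{12})-\tfrac12c_kI_{12}\right].} \tag{9}
$$

The last term of Eq. (8) is present only if light fermions couple to heavy fields. It is given by

$$
\begin{aligned}
N^r_{ab}=&-Y^*_{aPk}Y^{bPl}\lambda^{klr}\,T(l;k,P)\\
&+Y^*_{aPk}Y^{bQk}\Big[(M^\dagger Y^r+Y^{r\dagger}M)_{QP}\,T(Q;P,k)-(Y^{r\dagger}M)_{QP}\,U(P,Q,k)\Big],
\end{aligned}\tag{10}
$$

$$
T(x;y,z)=\int_0^\infty\!\frac{s^2\,ds}{2(s+x)^2(s+y)(s+z)},\qquad U(x,y,z)=\int_0^\infty\!\frac{s\,ds}{(s+x)(s+y)(s+z)} .
$$

### 4.2 Propagators in a constant field

The coefficients in Eq. (2) are the hard parts of the diagrams [15]. One expands in external momenta and light masses, integrates in $d=4-2\epsilon$, and drops scaleless integrals.

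The hard parts are local and gauge invariant. They can therefore be read off in a constant field $F_{\mu\nu}$ along one Cartan generator, under which each line has a definite charge $q$. Summing over multiplets turns $q^2$ into $c$. An insertion of $\phi_r$ at zero momentum acts as $\partial_r$. We thus need the vacuum graphs to second order in $F$.

We compute them as densities, with one vertex fixed at the origin, so that $F\tilde F$ does not integrate to zero. The integrands are translation invariant, so the choice of vertex is irrelevant.

In Fock–Schwinger gauge, $\nabla_\mu=\partial_\mu+\frac i2q(Fr)_\mu$, where $r$ is the position. A scalar propagator is $G_x=\int_0^\infty dt\,e^{-xt}K$, with Schwinger's kernel [16]

$$
K=K_0\left[1-\frac{q^2t^2}{12}F^2-\frac{q^2t}{12}(Fr)^2+\dots\right],\qquad K_0=\frac{e^{-r^2/4t}}{(4\pi t)^{d/2}} . \tag{11}
$$

There is no term linear in $F$. At order $F^2$ we may therefore average $(Fr)^2\to r^2F^2/d$. Using $r^2K_0=(4t^2\partial_t+2dt)K_0$ and integrating by parts in $t$ gives

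$$
\delta G_x=\frac{F^2}{4}\,q^2\,\mathcal D_xG_x,\qquad \mathcal D_x=\frac{4}{3d}\,x\partial_x^3+\frac{2\epsilon}{d}\,\partial_x^2, \tag{12}
$$

and, for the free propagator,

$$
\tfrac14r^2G_x=(x\partial_x^2+\epsilon\partial_x)G_x. \tag{13}
$$

For fermions, $K$ is multiplied by $e^{-tq\Sigma}$ with $\Sigma=\frac i4[\gamma_\mu,\gamma_\nu]F_{\mu\nu}$. On the two chiralities $\Sigma^2=\frac12(F^2\pm F\tilde F)$. We fix the sign of $\tilde F$ by taking the upper sign in $\langle\psi\psi\rangle$.

Boldface denotes unrenormalised integrals, with $\kappa$ removed for each loop [14]:

$$
\begin{aligned}
\mathbf J_x&=-\frac x\epsilon+J(x)+O(\epsilon),\\
\mathbf I&=I+\frac{\mathbf J_x+\mathbf J_y+\mathbf J_z}{\epsilon}+\frac{x+y+z}{2}\left(\frac1{\epsilon^2}-\frac1\epsilon\right)+O(\epsilon).
\end{aligned}\tag{14}
$$

Since $\mathbf J_x\propto x^{1-\epsilon}$,

$$
e_x\equiv x\partial_x^2\mathbf J_x=-\epsilon\,\partial_x\mathbf J_x=1-\epsilon L_x+O(\epsilon^2),\qquad \mathcal D_x\mathbf J_x=-\frac{e_x}{3x}. \tag{15}
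$$

At one loop, a mass shift $\delta x$ changes the coefficient of $F^2/4$ by

$$
\tfrac12c\,\delta x\,\mathcal D_x\mathbf J_x=-\frac{c\,\delta x\,e_x}{6x}\quad(\text{scalar}),\qquad
-c\,\delta x\,(\mathcal D_x+\partial_x^2)\mathbf J_x=-\frac{2c\,\delta x\,e_x}{3x}\quad(\text{fermion}). \tag{16}
$$

This gives the one-loop part of Eq. (5) and all counterterm graphs.

The $F\tilde F$ part of the fermion loop is proportional to $\delta M\,M^*/x-\text{c.c.}$ Writing the term as $\frac{i\kappa}{2}\theta F\tilde F$, one finds $\delta\theta=-{\rm Im\,tr}(c\,M^{-1}\delta M)$. This is the first term of Eq. (8).

At $F=0$, the two-loop graphs without gauge bosons are [14]

$$
\tfrac18\lambda^{iijj}\mathbf J_i\mathbf J_j-\tfrac1{12}(\lambda^{ijk})^2\,\mathbf I+\tfrac12\big(W^{PQk}\,\mathbf I+\text{c.c.}\big)+\tfrac12|Y^{PQk}|^2\,\mathbf f, \tag{17}
$$

$$
\mathbf f=-2\int_r\partial G_x\!\cdot\!\partial G_y\;G_z=(x+y-z)\mathbf I+\mathbf J_x\mathbf J_y-\mathbf J_x\mathbf J_z-\mathbf J_y\mathbf J_z. \tag{18}
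$$

We treat them in turn, first with all lines heavy.

### 4.3 Scalar diagrams

By Eq. (12), the field acts on a scalar graph as $\mathcal D=c_1\mathcal D_x+c_2\mathcal D_y+c_3\mathcal D_z$, where $c_{1,2,3}$ belong to the three lines.

In the figure-eight graph, the counterterm replaces the undifferentiated $\mathbf J$ by $J$. Equation (15) then gives the first term of Eq. (6).

In the sunset graph, the counterterms remove the $\mathbf J/\epsilon$ terms of Eq. (14), and $\mathcal D$ annihilates the term linear in the masses. What remains is finite, so we may set $\mathcal D_x=\frac13x\partial_x^3$. The three lines contribute equally and give the second term of Eq. (6).

### 4.4 Yukawa diagrams

Let all three lines run from $0$ to $r$, so that $q_1+q_2+q_3=0$. Closing the fermion trace transposes one line, which reverses the sign of $\Sigma$. The spin factors therefore combine into $e^{-u\Sigma}$ with $u=t_1q_1-t_2q_2$. Since $2q_1q_2=q_3^2-q_1^2-q_2^2$, a factor $u^2$ acts as

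$$
\mathcal S=c_P\,\partial_x^2+c_Q\,\partial_y^2+(c_P+c_Q-c_k)\,\partial_x\partial_y . \tag{19}
$$

**Two mass insertions.** Here $\frac12{\rm tr}\,e^{-u\Sigma}=1+\frac14u^2(F^2+F\tilde F)$. The counterterms again replace $\mathbf I$ by $I$. The graph and its conjugate give

$$
\frac{F^2}{4}\,{\rm Re}\,W\,(\mathcal D+\mathcal S)I+\frac{i}{4}\,F\tilde F\;{\rm Im}\,W\;\mathcal SI. \tag{20}
$$

Using the symmetry $P\leftrightarrow Q$, this is the last line of Eq. (6) together with Eq. (9).

**No mass insertion.** Exchanging the two vertices leaves this graph unchanged and flips the chirality. It therefore has no $F\tilde F$ term, and we may average over chiralities. The integrand becomes

$$
-2\,\nabla_\mu K_1\nabla_\nu K_2\,K_3\cdot\tfrac14{\rm tr}\big[\gamma_\nu\gamma_\mu e^{-u\Sigma}\big]
=-2\,\nabla_\mu K_1\nabla_\nu K_2\,K_3\left[\delta_{\mu\nu}\Big(1+\frac{u^2F^2}{4}\Big)-iuF_{\mu\nu}\right]. \tag{21}
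$$

Its three terms are evaluated as follows.

- For the term $\delta_{\mu\nu}$, integrate by parts covariantly and use $\nabla^2G_x=xG_x-\delta$. This gives the right side of Eq. (18) with field-dependent scalar propagators.
- The term in $u^2$ gives $\frac14F^2\,\mathcal S\mathbf f$.
- For the last term, $\partial_\mu K_0=-r_\mu K_0/2t$ implies
$$
-iuF_{\mu\nu}\nabla_\mu K_1\nabla_\nu K_2=-\frac{u^2(Fr)^2}{4t_1t_2}K_1K_2\;\to\;-\frac4d\,\frac{u^2F^2}{4}\,\partial K_1\!\cdot\!\partial K_2 .
$$

The two spin terms cancel in four dimensions. In units of $\frac12|Y|^2$, the coefficient of $F^2/4$ is

$$
(x+y-z)\,\mathcal D\mathbf I+\mathcal D(\mathbf J_x\mathbf J_y-\mathbf J_x\mathbf J_z-\mathbf J_y\mathbf J_z)-\frac{2\epsilon}{d}\,\mathcal S\mathbf f. \tag{22}
$$

Only the poles of $\mathbf f$ are needed. From Eq. (14),

$$
\mathbf f=\frac{x\mathbf J_x+y\mathbf J_y+(2x+2y-z)\mathbf J_z}{\epsilon}+\frac{x^2+y^2-z^2+2z(x+y)}{2\epsilon^2}-\frac{(x+y)^2-z^2}{2\epsilon}+O(1), \tag{23}
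$$

and hence

$$
\partial_x^2\mathbf f=-\frac1{\epsilon^2}+\frac{2L_x}{\epsilon}+O(1),\qquad \partial_x\partial_y\mathbf f=-\frac1\epsilon+O(1). \tag{24}
$$

The first term of Eq. (23) is the subdivergence that the mass counterterms cancel. By Eq. (16), these counterterms add to Eq. (22)

$$
-\frac{2}{3\epsilon}(c_Pe_x+c_Qe_y)+\frac{c_k(2x+2y-z)\,e_z}{3z\,\epsilon}.
$$

The coefficient of $c_P$ is then

$$
(x+y-z)D(x;y,z)+\frac{J(z)-J(y)}{3x}-\frac{e_x}{3\epsilon}+\left[\frac1{2\epsilon}+\frac34-L_x\right]-\frac{2e_x}{3\epsilon}=f_F-\frac1{2\epsilon}. \tag{25}
$$

The bracket comes from the $\mathcal S\mathbf f$ term, and the term after it is the counterterm.

In the coefficient of $c_k$, the first two terms of Eq. (22) contain $-(2x+2y-z)e_z/(3z\epsilon)$, which the counterterm cancels. The $\mathcal S\mathbf f$ term adds $-\frac12$, and the total is $f_S$. The pole left in Eq. (25) renormalises $1/g^2$. This establishes the second line of Eq. (6).

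### 4.5 Light lines

For a light line we set $x=0$ before integrating. Terms containing $e_x$ are then scaleless.

The integral $\partial_x^2\mathbf I$ is the integral of $2/p^6$ times the one-loop bubble of the other two lines. At small Euclidean $p$ the bubble is a constant minus $p^2\dot B$. The infrared pole is therefore

$$
\partial_x^2\mathbf I\big|_{x=0}=\frac{2\dot B(y,z)}{\epsilon}+O(1).
$$

Equation (12) gives $\mathcal D_x\mathbf I=\dot B$, which is the first rule in Eq. (7).

For a light fermion we also need $\partial_x\mathbf I$. By Eq. (13), the combination $(x\partial_x^2+\epsilon\partial_x)\mathbf I$ is symmetric in all three masses. By Eq. (14) it equals $\frac1{2\epsilon}-\frac12+xI_{11}$. As $x\to0$, $xI_{11}\to B_0(y,z)$ (see the appendix). Hence

$$
\partial_x^2\mathbf f\big|_{x=0}=2\partial_x\mathbf I+(y-z)\partial_x^2\mathbf I=\frac1{\epsilon^2}+\frac{2B_0-1+2(y-z)\dot B}{\epsilon}+O(1). \tag{26}
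$$

The integral $\partial_x\partial_y\mathbf f$ is infrared finite and keeps its pole $-1/\epsilon$. Inserting these values in Eq. (22), $\dot B$ cancels and the coefficient of $c_P$ is $\frac34-B_0-\frac1{2\epsilon}$. This is the second rule in Eq. (7).

### 4.6 Gauge diagrams

Unbroken gauge bosons couple diagonally to mass eigenstates. Each such graph therefore contains a single heavy mass, and the renormalisation group fixes its dependence on that mass.

At two loops, a field contributes to $dg^{-2}/d\ln\mu^2$ the terms [17]

$$
-\kappa^2c\left(2\mathcal C+\tfrac{10}3g^2C_G\right)\ \ (\text{Weyl fermion}),\qquad -\kappa^2c\left(2\mathcal C+\tfrac13g^2C_G\right)\ \ (\text{real scalar}).
$$

The masses run as $d\ln x/d\ln\mu^2=-6\kappa\,\mathcal C$ and $-3\kappa\,\mathcal C$, respectively.

The running of $g_{\rm eff}^{-2}=g^{-2}+\kappa\Delta$ must contain no contribution from heavy fields. The two-loop terms in $\Delta$ are therefore $\kappa cL(2\mathcal C-\frac{10}3g^2C_G)$ for fermions and $-\kappa cL(\frac32\mathcal C+\frac13g^2C_G)$ for scalars. Additive constants do not depend on $\phi$ and drop out. This gives Eq. (5).

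Gauge exchange does not correct the CP-odd coefficient, by the Adler–Bardeen theorem [18].

### 4.7 The CP-odd vertex

**Independence of the $\gamma_5$ prescription.** Equation (9) can be obtained entirely in four dimensions. Replace each scalar propagator $G_z$ by $G_z-G_{\Lambda^2}$, which respects gauge and chiral symmetries. The $F\tilde F$ term of Eq. (20) then converges and contains $\mathcal S[I(x,y,z)-I(x,y,\Lambda^2)]$. As $\Lambda\to\infty$, the subtraction changes $\theta_2$ by

$$
-(1-L_{\Lambda^2})\sum\frac{c_P\,{\rm Im}\,W^{PQk}}{m_P^2}. \tag{27}
$$

Equating the one-loop fermion self-energies relates the mass matrix of this scheme to the $\overline{\rm MS}$ one:

$$
M_\Lambda=M-\kappa\,(1-L_{\Lambda^2})\,Y^kM^*Y^k .
$$

This holds up to Hermitian field rescalings, which do not change the phase of a determinant. Inserting $M_\Lambda$ into the one-loop $\theta$ cancels Eq. (27) exactly and leaves Eq. (9).

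**Light fermions.** Give each light fermion $\psi_a$ a small mass $m$, by pairing it with a spectator that has no Yukawa couplings. For $m_\Phi\ll m$, the derivation above applies to all fermions. By assumption 3 the spectators do not mix, so $W$ vanishes for every graph with a light fermion line.

We need the opposite limit, $m\to0$. The two limits differ only through the light-fermion triangle with the one-loop operator

$$
\kappa\,\delta\phi_r\,N^r_{ab}\;\psi_a^\dagger\,i\bar\sigma^\mu\nabla_\mu\psi_b+\text{h.c.} \tag{28}
$$

A field redefinition, whose Jacobian is the same in both limits, trades this operator for the mass matrix $m(1-\kappa\,\delta\phi_rN^{r\dagger})$. The resulting triangle contributes $-2\kappa\,{\rm Im\,tr}(cN^r)$ to $\partial_r\theta$ for $m_\Phi\ll m$, and vanishes for $m\to0$. Removing this contribution gives the last term of Eq. (8).

The matrix $N^r$ is the coefficient of $\bar\sigma\cdot p$ in the one-loop vertex when $\psi_b$ has momentum $p$ and $\psi_a^\dagger$ has none. In momentum space, with loop momentum $\ell$, the insertions on the scalar line and on the fermion line are

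$$
\begin{aligned}
&-Y^*_{aPk}Y^{bPl}\lambda^{klr}\,\bar\sigma\!\cdot\!\ell\;G_P(\ell)\,G_k(\ell)\,G_l(\ell-p),\\
&-Y^*_{aPk}Y^{bQk}\big[(M^\dagger Y^r)_{QP}\,\bar\sigma\!\cdot\!\ell+(Y^{r\dagger}M)_{QP}\,\bar\sigma\!\cdot\!(\ell+p)\big]\,G_Q(\ell+p)\,G_P(\ell)\,G_k(\ell).
\end{aligned}
$$

Expanding to first order in $p$ gives Eq. (10). Under assumptions 2 and 3, the two propagators next to the insertion are heavy, so both integrals are finite.

### 4.8 Validation

**Renormalisation group.** The remaining pole is $-\frac{1}{2\epsilon}\sum|Y^{PQk}|^2c_P$. It reproduces the Yukawa term $\kappa^2\sum|Y^{PQk}|^2c_P$ of the known two-loop $dg^{-2}/d\ln\mu^2$ [17].

**Supersymmetry.** Take the superpotential $\sum_n m_n\Phi_n\bar\Phi_n+h\,\Phi_1\Phi_2\Phi_3$, with squared masses $x,y,z$. Holomorphy [19] forbids any mass dependence in $\Delta_2$. The coefficient of $|h|^2c_1$ in Eq. (6) is indeed

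$$
f_F(x,y,z)+f_F(x,z,y)+f_S(y,z,x)-(x+y+z)D(x;y,z)-\frac{J(y)+J(z)}{3x}=1. \tag{29}
$$

If $\Phi_1$ is massless, Eq. (7) turns this into $1-2B_0(y,z)$. That is the required rescaling anomaly $-2c_1\ln Z_1$, with $Z_1=1+\kappa|h|^2B_0$. These tests involve three independent masses and charged scalar exchange.

As a further test, take a heavy vector-like pair of Casimir $C_R$ in supersymmetric QCD. In units of $\kappa g^2$, the relative correction to the one-loop logarithm has three parts:

| Source | Correction |
|---|---|
| Gluons | $4C_G+C_R$ |
| $D$-terms | $\frac13C_R$ |
| Massless gluinos | $-2C_G-\frac43C_R$ |

Their sum is $2C_G$, as the exact relation of Ref. [19] requires.

**Known results.**

- For colour triplets, Eq. (5) gives corrections in units of $\alpha_s/\pi$ of $-1$ (photons) and $\frac{11}4$ (gluons) for fermions [4]. For scalars it gives $3$ and $\frac92$ [5]. The value $\frac83$ used for scalars in Ref. [1] should be replaced by $3$, as found in Ref. [5].
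- For the SM top quark and gluons, $\Delta_2=y_t^2(L_t+\frac23)$. The vertex is multiplied by $1-3x_t$, where $x_t=\kappa m_t^2/v^2$. Including the standard external-leg and $G_F$ factor $1+\frac72x_t$ [10], the width is multiplied by $1+x_t$, in agreement with Ref. [7].
- For one quark with Yukawa coupling $Y$ to a colourless scalar, Eq. (9) becomes ${\rm Im}(Y^2M^{*2})(I_{11}+I_{12})$. This agrees with Eq. (3.4) of Banno et al. [12].

### 4.9 Accuracy of the calculation

The two-loop terms are the leading ones in $m_\Phi$ over the heavy masses. They should be added to the exact one-loop amplitude of Ref. [1], and they are not valid near a threshold. Loops of massive vector bosons are not included at two loops.

Loops of light fields are matrix elements in the effective theory and must be added separately. For the CP-even digluon width they give the factor $1+(\frac{73}4-\frac76N_F)\frac{\alpha_s}{\pi}$ [4,5]. The coefficient $\frac{95}4$ used in Ref. [1] already contains the triplet-fermion term of Eq. (5), which must not be counted twice.

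The formulae also hold with $\overline{\rm DR}'$ parameters. For a neutral background, the conversion [20] leaves the scalar mass matrix unchanged and rescales the fermion masses by $\phi$-independent factors.

## 5 Models

In each example we give the factor multiplying the one-loop amplitude. The gauge terms of Eq. (5) are to be added in the CP-even cases.

### 5.1 Singlet with vector-like fermions

This is the toy model of Sec. 5.1 of Ref. [1]. A Dirac multiplet with $n$ components and mass $m$ couples through $YS\bar\Psi\Psi$ or $iYS\bar\Psi\gamma_5\Psi$. Write $x=m^2$, $L=L_x$ and $\bar c=\sum_Pc_P$.

The values in the appendix give

$$
\Delta_2=\bar c\,Y^2\left(\tfrac{29}{12}-L\right)\quad(\text{scalar}),\qquad
\theta_2=\frac{2\bar c\,Y^3S}{m}(1-L)\quad(\text{pseudoscalar}).
$$

The external-leg factors are $1+n\kappa Y^2(L+\frac23)$ and $1+n\kappa Y^2L$. The amplitudes are therefore multiplied by

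$$
1+\kappa Y^2\left[\tfrac32+n\left(\tfrac23+L\right)\right]\quad(\text{scalar}),\qquad
1+\kappa Y^2\left[-2+(n+2)L\right]\quad(\text{pseudoscalar}). \tag{30}
$$

In both cases the logarithm cancels the running of $Y/m$.

For the benchmark $(\mathbf 3,\mathbf 2,\frac76)$ of Ref. [1], $n=6$. At $\mu=m$ the shifts of the amplitude are:

| $Y$ | 1 | 2 | $\sqrt{4\pi}$ |
|---|---|---|---|
| Scalar | $+3.5\%$ | $+14\%$ | $+44\%$ |
| Pseudoscalar | $-1.3\%$ | $-5.1\%$ | $-16\%$ |

Of the scalar shift, $8/11$ comes from the external leg. Already at $Y=1$, the scalar shift outweighs the QCD correction to the diphoton amplitude, $-\alpha_s/\pi\simeq-2.9\%$. The pseudoscalar amplitude has no QCD correction in this limit, but it does have a Yukawa correction.

### 5.2 Singlet with charged scalars

Take $n$ complex scalars with

$$
V\supset(x+AS+\lambda_{SX}S^2)|X|^2+\lambda_X|X|^4 .
$$

Equation (6) gives

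$$
\Delta_2=-\frac{nc}{3}\left[2(n+1)\lambda_X(L-1)+\frac{A^2}{x}\left(L-\tfrac12\right)\right].
$$

We differentiate using $\partial_Sx=A$ and $\partial_SA=2\lambda_{SX}$, and include the external-leg factor $1-n\kappa A^2/12x$. The amplitude is multiplied by

$$
1+\kappa\left[2(n+1)\lambda_X+4\lambda_{SX}\left(L-\tfrac12\right)+\frac{A^2}{x}\left(\frac32-L-\frac n{12}\right)\right]. \tag{31}
$$

The correction grows with both the cubic coupling and the multiplicity, which are the quantities used to enhance the rate.

### 5.3 Coloured scalars and a gluino

Consider a colour-triplet scalar with $\phi$-dependent squared mass $z$, a light quark partner, and a gluino of squared mass $x$. The gluino graph contributes

$$
\Delta_2=6g_s^2C_F\left[c_{\tilde g}\,f_F(x,0,z)+c_q\,f_F(0,x,z)+c_q\,f_S(x,0,z)\right].
$$

It multiplies the amplitude by

$$
1+\frac{\alpha_s}{\pi}\left[\left(C_F+\frac{C_G}{2}\right)z\,\partial_zB_0(x,z)+C_F\frac{J(x)}{z}\right], \tag{32}
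$$

with $C_G=3$ for gluons and $C_G=0$ for photons.

The last term grows like $x/z$ and is the large effect anticipated in Ref. [1]. The gluino shifts the squared pole mass by

$$
\frac{\alpha_sC_F}{2\pi}\left[(x-z)B(z)-J(x)\right],\qquad B(z)=1-L_x+\frac{z}{2x}+\dots
$$

If the one-loop amplitude is written in terms of the pole mass, the power enhancement cancels. For $x\gg z$ the factor becomes $1+\frac{\alpha_sC_F}{2\pi}(L_x-\frac12)$. This confirms that the pole mass is the appropriate choice, and it fixes the correction that remains.

## 6 Summary

Equations (5)–(10) give the two-loop diphoton and digluon vertices of neutral scalars for every renormalisable model satisfying the assumptions of Sec. 3. They supply the Yukawa, scalar and gluino corrections that were missing from the generic calculation of Ref. [1] and had since been obtained only model by model. In the benchmark model of that paper, they can exceed the QCD correction to the diphoton amplitude.

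The calculation is analytic, and we have not implemented it in a spectrum generator. Two-loop terms with massive vector bosons and the full dependence on $m_\Phi$ remain open.

## Appendix: How to use the formulae

### A.1 How do I evaluate the loop functions?

Let $\rho=x^2+y^2+z^2-2xy-2xz-2yz$. Then [14]

$$
I=\left[\tfrac12(x-y-z)L_yL_z+2xL_x-\tfrac52x+\text{cyclic}\right]-\tfrac12\xi ,
$$

where $\xi$ is the symmetric dilogarithmic function in Eq. (2.20) of Martin's paper. It obeys

$$
\partial_x\xi=\frac{(x-y-z)\,\xi}{\rho}+2L_x-L_y-L_z-\frac{(y-z)(L_y-L_z)}{x}.
$$

Differentiating $I$ twice gives

$$
\begin{aligned}
R\equiv xI_{11}&=1+\frac{2xyz\,\xi}{\rho^2}-\frac{x(x-y-z)L_x+\text{cyclic}}{\rho},\\
I_{12}&=\frac{z(z-x-y)\,\xi}{\rho^2}+\frac{(x-y+z)L_x+(y-x+z)L_y-2zL_z}{\rho},\\
D&=\frac13\left(\partial_xR-\frac Rx\right).
\end{aligned}
$$

The singularities at $\rho=0$ are removable. The function $R$ is symmetric, and $R(x,y,0)=B_0(x,y)$. The special values used in the text follow:

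$$
D(x;x,0)=\frac{L_x-\frac12}{3x},\qquad I_{11}(x,x,0)=-\frac{L_x}{x},\qquad I_{12}(x,x,0)=\frac1x,
$$

$$
f_F(x,x,0)=\frac{L_x}{3}+\frac34,\qquad f_F(x,0,z)=\frac5{12}-\frac{B_0(x,z)}3,\qquad f_S(x,0,z)=\frac{B_0(x,z)}{3}+\frac{2J(x)}{3z}-\frac16 .
$$

### A.2 How do I differentiate when the fields mix?

Each line in Eqs. (6) and (9) carries a matrix function of $m^2$ or $M^\dagger M$. As for two-loop tadpoles [21], one uses

$$
\partial_rf(m^2)_{ij}=(\partial_rm^2)_{ij}\,\frac{f(m_i^2)-f(m_j^2)}{m_i^2-m_j^2},
$$

$$
\partial_rm^2_{ij}=\lambda^{ijr},\qquad \partial_rM=Y^r,\qquad \partial_r\lambda^{ijk}=\lambda^{ijkr}.
$$

For equal masses the quotient is $f'$. For a light eigenvalue, $f(0)$ is the value prescribed in Sec. 4.1. No derivatives of rotation matrices are needed.
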